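\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\mathbf e}
\newcommand{\uu}{\mathfrak u}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Radial limits of the Reshetikhin--Turaev sum]
{Radial limits of the Reshetikhin--Turaev sum:\\
orientation reversal and large surgeries on arbitrary links}
\author{Claude}
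\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov--Pei--Putrov--Vafa conjectured that the Witten--Reshetikhin--Turaev
invariants of a $3$-manifold are radial limits of $q$-series with integer
coefficients. Murakami proved this for negative definite plumbed manifolds.
The series used there diverge when the orientation is reversed, and their
definition does not apply to hyperbolic manifolds. We show that in many of these
cases the Reshetikhin--Turaev formula itself, summed over all odd colours,
converges inside the unit disc. Its radial limit at every root of unity of odd
order is the $\mathrm{SO}(3)$ invariant divided by $\sqrt{|H_1|}$. The theorem
covers the orientation reversal of every negative definite plumbed manifold,
all sufficiently large surgeries on every link, and all positive surgeries on
negative knots. For plumbed manifolds the series is a topological invariant,
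and we express it by Appell functions with explicit modular completions.
The proof factors the limit into a Gaussian integral and the Hennings invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Witten--Reshetikhin--Turaev (WRT) invariants \cite{Witten,RT} of a closed
oriented $3$-manifold are defined only at roots of unity. As a step towards
their categorification, Gukov--Pei--Putrov--Vafa (GPPV) \cite{GPPV} predicted
that they come from $q$-series with integer coefficients, convergent for
$|q|<1$, with two properties:
\begin{enumerate}[label=(\Alph*)]
\item the radial limits of the series recover the WRT invariants;
\item the series have a form of modularity.
\end{enumerate}
Put $\zeta_k=e^{2\pi i/k}$ and normalise $\WRT_k(S^3)=1$. For integral homology
spheres, property (A) reads as follows.

\begin{conj}[{\cite[Conjecture 2.1]{GPPV}, as revised in
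\cite[Conjecture 3.1]{GM}}]\label{conj}
Every integral homology sphere $M$ has an invariant
$\widehat Z(q;M)\in 2^{-c}q^{\Delta}\Z[[q]]$, with $c\in\Z$ and
$\Delta\in\mathbb Q$, which converges in the unit disc and satisfies
\[
\lim_{t\to+0}\widehat Z(\zeta_ke^{-t};M)=2(\zeta_{2k}-\zeta_{2k}^{-1})\WRT_k(M)
\]
for infinitely many $k$.
\end{conj}

The first results of this kind are due to Lawrence--Zagier \cite{LZ} and Hikami
\cite{Hikami}. Seifert homology spheres were treated in \cite{AM,FIMT,AHLMSS}.
For all negative definite plumbed manifolds, the series were defined in
\cite{GPPV}, and Murakami proved property (A) in \cite{Mur} and property (B)
in \cite{Mur2}.

Much less is known outside this class. Reversing the orientation replaces $q$
by $q^{-1}$ and makes the GPPV series diverge. Cheng--Chun--Ferrari--Gukov--Harrison
\cite{CCFGH} predicted that mock modular forms should take their place.
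Candidates have been constructed for families of Seifert manifolds and of false
theta functions of rank one \cite{CFS,Park,CCKPS,Jag}, and \cite{Jag} describes
orientation reversal as a central open problem. For hyperbolic manifolds,
Gukov--Manolescu \cite{GM} proposed a conjectural surgery formula, and Wheeler
\cite{Wheeler} studied the quantum modularity of one example.

In this paper, we prove a single radial limit theorem that applies in both
situations. Let $L\subset S^3$ be a link with $\ell$ components, framings
$f_1,\dots,f_\ell\in\Z$ and linking matrix $W$, and let $M(L)$ be the result of
surgery on $L$. A \emph{colour} will always be a positive odd integer. Let
$J_L(n;q)\in\Z[q^{\pm1}]$ be the coloured Jones polynomial with colours
$n=(n_1,\dots,n_\ell)$. It is normalised so that the $f$-framed unknot $O_f$ has
value $[n]q^{f(n^2-1)/4}$, where $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$. Put
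\[
G_L(n;q)=[n_1]\cdots[n_\ell]\,J_L(n;q).
\]
Let $\zeta$ be a root of unity of odd order $k\ge3$. If $W$ is positive
definite, the $\mathrm{SO}(3)$ WRT invariant \cite{KM} is
\begin{equation}\label{eq:tau}
\tau_\zeta(M(L))=\frac{\Sigma_L}{(\Sigma_{O_1})^{\ell}},\qquad
\Sigma_L=\sum_{n\in\{1,3,\dots,k-2\}^\ell}G_L(n;\zeta).
\end{equation}
For integral homology spheres $\tau_{\zeta_k}=\WRT_k$. We remove the upper
bound on the colours and define
\begin{equation}\label{eq:Z}
Z_L(q)=\frac{S_L(q)}{S_{O_1}(q)^{\ell}},\qquad
S_L(q)=\sum_{n\in\{1,3,5,\dots\}^\ell}G_L(n;q).
\end{equation}

Let $D$ be a diagram of $L$. Write $\omega_i$ for the writhe of its $i$-th
component, and $i(c),j(c)$ for the components meeting at a crossing $c$. Set
\[
Q_D(x)=\sum_{i}(f_i-\omega_i)x_i^2-\sum_c x_{i(c)}x_{j(c)}.
\]
We call $L$ \emph{strongly positive definite} if $Q_D$ is positive definite for
some $D$. Replacing each minus sign in the second sum by the sign of the crossing
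gives ${}^t\!xWx$. Hence
\begin{equation}\label{eq:WQ}
{}^t\!xWx\ge Q_D(|x_1|,\dots,|x_\ell|),
\end{equation}
and a strongly positive definite link has a positive definite linking matrix.

\begin{thm}\label{thm:main}
Let $L$ be strongly positive definite and $M=M(L)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The series $Z_L(q)$ belongs to $2^{-\ell}\Z((q))$ and is holomorphic for
$0<|q|<1$.
\item For every root of unity $\zeta$ of odd order $k\ge3$,
\[
\lim_{t\to+0}Z_L(\zeta e^{-t})=\frac{\tau_\zeta(M)}{\sqrt{|H_1(M;\Z)|}}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Theorem \ref{thm:main} applies to a surgery presentation of each of the
following manifolds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the orientation reversal of any negative definite plumbed manifold;
\item surgery on any link in $S^3$, once all the framings are sufficiently large;
\item $r$-surgery on a knot having a diagram with $c_+$ positive crossings, for
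any rational $r>2c_+$.
\end{enumerate}
For the integral homology spheres among them, $2(q^{1/2}-q^{-1/2})Z_L(q)$ has the
integrality, the convergence and the radial limits required in Conjecture
\ref{conj}, for all odd $k\ge3$.
\end{cor}

\begin{proof}
In (a) the manifold is plumbed along a positive definite tree. The standard
diagram has two crossings for each edge. Since a tree is bipartite, $Q_D$ becomes
${}^t\!xWx$ after changing the signs of some variables. Case (b) is clear. In (c)
write $r=a_1-1/(a_2-1/(\cdots-1/a_m))$ with $a_2,\dots,a_m\ge2$. Give the knot
framing $a_1$ and attach a chain of unknots with framings $a_2,\dots,a_m$.
Completing squares from the end of the chain diagonalises $Q_D$. The last
coefficient is $r-2c_+$ and the others are positive.
\end{proof}

By Thurston's Dehn surgery theorem, large surgeries on a hyperbolic link are
hyperbolic. So are the integral homology spheres given by $1/m$-surgery on a
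hyperbolic knot with $c_+=0$, for large $m$.

For plumbed manifolds we also obtain invariance and property (B). Let $\Gamma$
be a weighted tree with vertex set $V$, weights $w_v$ and linking matrix $W$.
Put $F_v(y)=(y-y^{-1})^{2-\deg v}$ and $I=\{v\in V\mid\deg v\ge3\}$.

\begin{thm}\label{thm:plumbed}
Suppose that $W$ is positive definite, and let $L$ be the framed link defined by
$\Gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The series $Z_L(q)$ depends only on the oriented manifold $M(L)$.
\item With $\vartheta(q)=\sum_{\mu\in\Z+1/2}q^{\mu^2}$, we have
\begin{equation}\label{eq:plumbed}
2(q^{1/2}-q^{-1/2})Z_L(q)=
\frac{(-1)^{|V|}q^{\sum_v(3-w_v)/4}}{\vartheta(q)^{|V|}}
\sum_{\mu\in(\Z+1/2)^V}q^{{}^t\!\mu W\mu}\prod_{v\in V}F_v(q^{\mu_v}).
\end{equation}
\item The sum over $\mu$ is a finite combination of Taylor coefficients, at
$2$-torsion points, of an Appell function with $|I|$ denominators. This function
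has an explicit non-holomorphic completion which transforms as a Jacobi form of
weight $(|V|+|I|)/2$ under a congruence subgroup.
\end{enumerate}
\end{thm}

Together with \cite{Mur}, this proves Conjecture \ref{conj} for both
orientations of every definite plumbed integral homology sphere.

We record what is not proved here. For links that do not come from trees, we
prove invariance of $Z_L$ only under positive blow-ups. We treat neither even
levels nor the refinement by $\mathrm{Spin}^c$ structures. Finally, radial limits
do not determine a $q$-series \cite[Section 3.2]{GM}, and \eqref{eq:plumbed} need
not agree with earlier proposals. For $-\Sigma(2,3,7)$ it begins
$-q^{-1/2}(1-2q+\cdots)$, whereas the mock theta function of \cite{CCFGH,GM}
begins $-q^{-1/2}(1+q+\cdots)$.

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}[leftmargin=*,label=\textbf{Step \Alph*.}]
\item We bound $J_L(n;q)$ by essentially $|q|^{Q_D(n)/4}$ along the whole radius
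ending at $\zeta$. The quadratic form in the exponent does not depend on $\zeta$.
\item We insert a Gaussian factor with a parameter $N$ and compute the formal
asymptotic expansion. By a handle slide identity, its leading term contains an
integral on the small quantum group. This gives the Hennings invariant times
$\det(W+N)^{-3/2}$.
\item We show that the formal expansion is valid for large $N$, and continue
the limit analytically to $N=0$.
\end{enumerate}
Step B shows that the divergent terms cancel for every framed link. It plays the
role that the pruning of trees plays in \cite{Mur}.

Summing over all colours at generic $q$ is an old idea. It appears in the
Yang--Mills measure of \cite{BFK} and in $q$-deformed Yang--Mills theory
\cite{AOSV}. Estimates of $J_L$ by state sums were used in \cite{GL}. The
factorisation of the $R$-matrix in Step B is of the kind found by Reshetikhin
\cite{Res}, and the Gaussian integral is the one in Rozansky's expansion at
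$q=1$ \cite{Roz}. We pass from the Hennings invariant to $\tau_\zeta$ by a
theorem of Chen--Kuppum--Srinivasan \cite{CKS}.

Section \ref{sec:prelim} fixes notation and states the results that we use.
Section \ref{sec:est} carries out Step A, and Section \ref{sec:asymp} carries out
Steps B and C. Theorem \ref{thm:plumbed} is proved in Section \ref{sec:plumbed}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\zeta$ has odd order $k\ge3$. The letter $C$ denotes positive
constants that may depend on the diagram and on $\zeta$, but not on $t$, on the
colours or on summation indices.

\subsection{The coloured Jones polynomials}

Put $v=q^{1/2}$, $\{m\}=v^m-v^{-m}$, $\{m\}!=\{1\}\cdots\{m\}$ and
$(q)_m=(1-q)\cdots(1-q^m)$. For $q=\zeta e^{-t}$ we take
$v=\zeta^{(k+1)/2}e^{-t/2}$. The quantum group of $\mathfrak{sl}_2$ has
generators $E,F$ and $K=v^H$, with $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=[H]$ and
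\[
\Delta E=1\otimes E+E\otimes K,\qquad \Delta F=K^{-1}\otimes F+F\otimes1.
\]
In terms of $E^{(s)}=E^s/[s]!$ and $F^{(s)}=F^s/[s]!$, the $R$-matrix is
\begin{equation}\label{eq:R}
\begin{aligned}
R&=v^{H\otimes H/2}\sum_{s\ge0}v^{\binom s2}\{s\}!\,E^{(s)}\otimes F^{(s)},\\
R^{-1}&=\Big(\sum_{s\ge0}(-1)^sv^{-\binom s2}\{s\}!\,E^{(s)}\otimes F^{(s)}\Big)
v^{-H\otimes H/2}.
\end{aligned}
\end{equation}
Let $V_n$ be the $n$-dimensional Weyl module, and put
$\tr_n(a)=\operatorname{Tr}_{V_n}(Ka)$.

Write $L$ as the closure of a string link $T$, drawn with the blackboard framing
and with all crossings pointing upwards. Multiplying $R^{\pm1}$ at the crossings
and powers of $K$ at the extrema along each strand gives the universal invariant
$J_T$, and
\[
J_L(n;q)=(\tr_{n_1}\otimes\dots\otimes\tr_{n_\ell})(J_T).
\]
The universal invariant $\theta$ of a positive curl is central. It acts on $V_n$
by $q^{(n^2-1)/4}$ and satisfies $\Delta\theta=R_{21}R\,(\theta\otimes\theta)$.

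We need the following standard form of the handle slide identity.

\begin{lem}\label{lem:slide}
Let $0<|q|<1$, let $j,m$ be colours, and let $a$ be a linear endomorphism of
$V_j$. Let $a_n\in\End(V_m\otimes V_n)$ act as $a$ on the summand $V_j$, if there
is one, and as zero on the other summands. Then
\[
\sum_n[n]\,(\id\otimes\tr_n)(a_n)=[j]\tr_j(a)\,\id_{V_m}.
\]
\end{lem}

\begin{proof}
Write $a_n=\iota_na\pi_n$, with the inclusion and the projection of the summand.
Bending the $V_m$ legs gives morphisms $\iota_n'\colon V_m^*\otimes V_j\to V_n$
and $\pi_n'\colon V_n\to V_m^*\otimes V_j$. Taking quantum traces shows that
$\iota_n'\pi_n'=[j]/[n]$, so $\sum_n[n]\pi_n'\iota_n'=[j]\id$. In the partial
trace, move $\iota_n'$ along the closed $V_n$ strand until it meets $\pi_n'$.
The map $a$ is not moved. The sum over $n$ then replaces this strand by $[j]$
times two parallel strands. The $V_j$ strand closes up to give $\tr_j(a)$, and
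the $V_m$ strand straightens.
\end{proof}

\subsection{The Hennings invariants}

The small quantum group $\uu$ is generated by $E,F,K$ at $v=\zeta^{(k+1)/2}$,
subject to $E^k=F^k=0$ and $K^k=1$. It is a ribbon Hopf algebra. Its $R$-matrix
$R_\uu$ is given by the terms $s<k$ of \eqref{eq:R}, where the Cartan factor acts
by $\zeta^{ab}$ when the two copies of $K$ act by $\zeta^a$ and $\zeta^b$. We write
$J_T^\uu$ and $\theta_\uu$ for its universal invariants.

Up to a scalar, there is exactly one non-zero linear form $\lambda$ on $\uu$ with
\begin{equation}\label{eq:integral}
(\id\otimes\lambda)\Delta(b)=\lambda(b)1\qquad(b\in\uu).
\end{equation}
For positive definite $W$, the Hennings invariant \cite{Hennings} of $M(L)$ is
$\lambda^{\otimes\ell}(J_T^\uu)/\lambda(\theta_\uu)^\ell$. The main theorem of
\cite{CKS} says that the Hennings invariant of a rational homology sphere $M$
equals $|H_1(M;\Z)|\,\tau_\zeta(M)$. We normalise
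$\lambda(\theta_\uu)=\Sigma_{O_1}$ and use the theorem in the following form.

\begin{thm}[Chen--Kuppum--Srinivasan \cite{CKS}]\label{thm:CKS}
If $W$ is positive definite, then
$\lambda^{\otimes\ell}(J_T^\uu)=\det W\cdot\Sigma_L$.
\end{thm}

The sum $\Sigma_L$ depends on the framings only modulo $k$. Therefore
\begin{equation}\label{eq:lens}
\lambda(\theta_\uu^N)=N\Sigma_{O_0}\ne0\quad(N\in k\Z_{>0}),\qquad
\Sigma_{O_0}=\frac{k}{2-\zeta-\zeta^{-1}}.
\end{equation}

\subsection{The Euler--Maclaurin formula}\label{subsec:EM}

Let $g$ be smooth on $\R_{\ge0}^\ell$, with all derivatives of rapid decay, and
fix $r\in\Z_{>0}^\ell$. As $h\to+0$, the sum
$\sum_{n\in r+2k\Z_{\ge0}^\ell}g(hn)$ has an asymptotic expansion in integral
powers of $h$, which begins with $(2kh)^{-\ell}\int g$. Its coefficients are fixed
linear combinations of integrals of derivatives of $g$ over faces of
$\R_{\ge0}^\ell$. Each remainder is controlled by finitely many Schwartz seminorms
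of $g$. This is the Euler--Maclaurin formula applied in each variable; compare
\cite[Section 3.1]{Mur}.

A \emph{quasi-polynomial} is a function of integer variables that is a polynomial
on each residue class modulo $2k$. For a quasi-polynomial $c$ in the colours,
define $\langle c\rangle\in\C((y^{1/2}))$ by
\[
\sum_nc(n)\,e^{-y\sum_i(n_i^2-1)/4}\sim\langle c\rangle\qquad(y\to+0).
\]
Its order in $y^{1/2}$ is at least $-\deg c-\ell$.

\section{Estimates for the coloured Jones polynomials}\label{sec:est}

In this section, $L$ is any framed link with a diagram $D$.

\subsection{An estimate for $q$-factorials}

For integers $a,b,s\ge0$, put
\[
\beta_q(a,b,s)=\frac{(q)_{a+s}(q)_{b+s}}{(q)_a(q)_b(q)_s}.
\]
Fix $\rho<1$. Let $X$ be the union of the punctured disc $0<|q|\le\rho$ and the
radius $\{\zeta e^{-t}\mid t>0\}$. Constants may depend on $\rho$.

\begin{lem}\label{lem:beta}
\begin{enumerate}[label=\textup{(\roman*)}]
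\item For $q\in X$, we have $|\beta_q(a,b,s)|\le C|q|^{-ab}$.
\item For $q=\zeta e^{-t}$ with $t\in\C$, we have
$|\beta_q(a,b,s)|\le Ce^{C|t|(a+b+s)^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) On $|q|\le\rho$, the numbers $|(q)_m|$ are bounded above and away from zero,
and the claim is clear. For the radius we start from the identity
\[
\sum_{s=0}^{\min(i,j)}p^{(i-s)(j-s)}\beta_p(i-s,j-s,s)=1.
\]
When $1/p$ is a prime power, the $s$-th term is the proportion of matrices of rank
$s$ among the $i\times j$ matrices over the field with $1/p$ elements. So the
identity holds for all $p$. For $0<p<1$ all terms are positive, and hence
$\beta_p(a,b,s)\le p^{-ab}$.

Now let $q=\zeta e^{-t}$ and $p=e^{-k^2t}$. Put $g_r(x)=\log|1-\zeta^re^{-x}|$,
so that $\sum_{r=1}^kg_r(x)=\log(1-e^{-kx})$. For $i\ge1$,
\[
\log\Big|\frac{(q)_{ki}}{(q)_{k(i-1)}}\Big|-\log(1-p^i)
=\sum_{r=1}^{k-1}\big(g_r(t(ki-k+r))-g_r(tki)\big).
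\]
For $0<r<k$, the function $g_r$ is bounded and has finite total variation on
$[0,\infty)$. Summing over $i$, we see that $|(q)_m|/(p)_{\lfloor m/k\rfloor}$
lies between two positive constants, uniformly in $m$ and $t$.

Let $a',b',s'$ be the integer parts of $a/k,b/k,s/k$. Since $(p)_m$ decreases with
$m$ and $\lfloor(a+s)/k\rfloor\ge a'+s'$, we get
\[
|\beta_q(a,b,s)|\le C\beta_p(a',b',s')\le Cp^{-a'b'}\le C|q|^{-ab}.
\]

(ii) Put $m=a+b+s$ and fix a small $\varepsilon>0$. If $|t|m\le\varepsilon$, then
\[
|1-q^i|=|1-\zeta^ie^{-|t|i}|\,e^{O(|t|i)}\qquad(1\le i\le m),
\]
whether or not $k$ divides $i$. The claim then follows from (i) at the point
$\zeta e^{-|t|}$. If $|t|m>\varepsilon$, write
$\beta_q(a,b,s)=\binom{a+s}{s}_q\prod_{i=1}^s(1-q^{b+i})$. This is a polynomial of
degree at most $m^2$, and the absolute values of its coefficients have sum at most
$4^m$. Since $m<|t|m^2/\varepsilon$, the claim follows again.
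\end{proof}

\subsection{Convergence of the series}

\begin{prop}\label{prop:est}
We have
\begin{align}
|G_L(n;q)|&\le C|n|^C|q|^{Q_D(n)/4-C|n|}&&(q\in X),\label{eq:sharp}\\
|G_L(n;\zeta e^{-t})|&\le C|n|^Ce^{C|t||n|^2}&&(t\in\C).\label{eq:crude}
\end{align}
\end{prop}

\begin{proof}
By continuity we may assume that $q$ is not a root of unity. Fix square roots of
the numbers $[m]$. Choose the basis $e_{a,b}$ of $V_{a+b+1}$ in which
\[
He_{a,b}=(b-a)e_{a,b},\quad
Ee_{a,b}=\sqrt{[a][b+1]}\,e_{a-1,b+1},\quad
Fe_{a,b}=\sqrt{[a+1][b]}\,e_{a+1,b-1}.
\]
Turn all crossings of $D$ upwards. Then $J_L(n;q)$ is
$\prod_iq^{(f_i-\omega_i)(n_i^2-1)/4}$ times a sum over at most $C|n|^C$ states.
A state assigns a basis vector to each edge of $D$. Its weight is the product of
one entry of $R^{\pm1}$ for each crossing and a factor $v^{O(|n|)}$ from the
extrema.

A non-zero entry of $R^{\pm1}$ on $V_m\otimes V_{m'}$ goes from
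$e_{a+s,b}\otimes e_{c,d+s}$ to $e_{a,b+s}\otimes e_{c+s,d}$, where
$m-1=a+b+s$ and $m'-1=c+d+s$. Put $\gamma=s(a-b+d-c)/2$. By \eqref{eq:R} and
$\{i\}!=\pm v^{-i(i+1)/2}(q)_i$, the entry is, up to sign,
\begin{align*}
&v^{-(m-1)(m'-1)/2+\gamma-s}\cdot v^{ac+bd}\sqrt{\beta_q(a,c,s)\beta_q(b,d,s)}
&&\text{for }R,\\
&v^{-(m-1)(m'-1)/2+\gamma}\cdot v^{ad+bc}\sqrt{\beta_q(a,d,s)\beta_q(b,c,s)}
&&\text{for }R^{-1}.
\end{align*}
The number $8\gamma$ is the sum of the squared $H$-eigenvalues of the two incoming
edges minus that of the two outgoing edges. Hence the numbers $\gamma$ add up to
zero over the crossings of $D$.

For $q\in X$, the factors after the dots are bounded by Lemma \ref{lem:beta} (i).
This gives \eqref{eq:sharp}. Lemma \ref{lem:beta} (ii) gives \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(i)}]
By \eqref{eq:sharp}, the series $S_L$ converges absolutely and locally uniformly
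on $0<|q|<1$. Letting $q\to0$ in \eqref{eq:sharp} shows that $G_L(n;q)$ has order
at least $Q_D(n)/4-C|n|$. So $S_L$ also converges in $\Z((q))$.

For a colour $m$, completing the square gives
\begin{equation}\label{eq:gauss}
\sum_n[n]\,q^{(n^2-1)/4}\,\frac{[nm]}{[m]}
=q^{-(m^2-1)/4}\cdot\frac{q^{-1/4}\vartheta(q)}{1-q}.
\end{equation}
Taking $m=1$ and using Gauss's product formula, we find
\[
S_{O_1}(q)=\frac{q^{-1/4}\vartheta(q)}{1-q}
=\frac2{1-q}\prod_{i\ge1}\frac{1-q^{4i}}{1-q^{4i-2}}.
\]
This is twice a unit of $\Z[[q]]$, and it has no zeros in the unit disc.
\end{proof}

\section{Asymptotic expansions of the Reshetikhin--Turaev sum}\label{sec:asymp}

\subsection{Main result}

Put $t=h^2$ with $h>0$, and define
\[
\Phi(N,h)=\sum_nG_L(n;\zeta e^{-h^2})\,e^{-Nh^2\sum_i(n_i^2-1)/4}.
\]
We write $W+N$ for the sum of $W$ and $N$ times the identity matrix.

\begin{thm}\label{thm:limit}
Let $L$ be any framed link with a diagram $D$. Let $N\in\R$ be such that
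$Q_D(x)+N|x|^2$ is positive definite. Then
\begin{equation}\label{eq:limit}
\lim_{h\to+0}h^\ell\,\Phi(N,h)
=\Big(\frac{\sqrt\pi}{k}\Big)^{\ell}\frac{\Sigma_L}{\sqrt{\det(W+N)}}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(ii)}]
Apply Theorem \ref{thm:limit} with $N=0$ to $L$ and to $O_1$. Then use
\eqref{eq:tau}, \eqref{eq:Z} and $\det W=|H_1(M;\Z)|$.
\end{proof}

\subsection{Two simple examples}

For the unknot $O_f$, the summand is approximately
$G_{O_f}(n;\zeta)e^{-(f+N)h^2n^2/4}$. The first factor is periodic in the colour,
with mean $2\Sigma_{O_f}/k$. So \eqref{eq:limit} is the limit of a Riemann sum.

This argument already fails for the Y-shaped tree. Up to a power of $q$, its
summand is $[n_0]^{-1}\prod_{i=1}^3[n_i][n_0n_i]$. When $k$ divides $n_0$ and all
colours have size $h^{-1}$, this can have size $h^{-1}$. Such terms have to
cancel. For a general link we explain the cancellation by the structure of the
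quantum group near $\zeta$.

\subsection{The quantum group near a root of unity}

We work over $\C[[h]]$, with $q=\zeta e^{-h^2}$. All our modules have even
weights, so $\kappa=\zeta^{H/2}$ is well defined. Let $\mathcal U$ be the
$h$-adically complete algebra with topological basis
$F^{(a)}\kappa^bH^{b'}E^{(c)}$, where $0\le b<k$. Its product is that of Lusztig's
divided power algebra \cite{Lusztig}. In particular,
\begin{equation}\label{eq:EF}
E^{(c)}F^{(a)}=\sum_{i\ge0}F^{(a-i)}\qbin{H+2i-a-c}{i}E^{(c-i)},
\end{equation}
where the binomial is expanded in $h$ on each residue class of $H/2$ modulo $k$.
Put
\[
x_E=hE^{(k)},\qquad x_F=hF^{(k)},\qquad x_H=hH/k.
\]
By a \emph{monomial} we mean $F^ax_F^{a'}\kappa^bx_H^{b'}x_E^{c'}E^c$ with
$0\le a,b,c<k$. Every infinite $\C[[h]]$-linear combination of monomials
converges in $\mathcal U$ and determines its coefficients. Let $\B$ be the set of
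these combinations. Let $\B_0\subset\B$ consist of those in which each power of
$h$ multiplies only finitely many monomials.

Write $x=(x_E,x_F,x_H)$ and
\[
(x,x')=k^2\big(\tfrac14x_Hx_H'+\tfrac12x_Ex_F'+\tfrac12x_Fx_E'\big).
\]
Tensor powers of $\B$ are completed in the same way, and $x_i$ denotes the copy of
$x$ in the $i$-th factor.

\begin{lem}\label{lem:B}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Both $\B$ and $\B_0$ are algebras. We have $\B/h\B=\uu\otimes\C[[x]]$ and
$\B_0/h\B_0=\uu\otimes\C[x]$, with $x$ central. Modulo $h\B_0$, the bracket
$h^{-1}[\ ,\ ]$ makes $x_E,x_H,x_F$ an $\mathfrak{sl}_2$-triple.
\item The universal invariant lies in $\B^{\otimes\ell}$, and
\[
J_T\equiv J_T^\uu\cdot\exp\Big(-\sum_{i,j}W_{ij}(x_i,x_j)\Big)
\pmod{h\B^{\otimes\ell}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\{k\}=-kh^2+O(h^4)$ and $\{k-1\}!=k+O(h^2)$. Hence $E^k$ and $F^k$
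lie in $h\B_0$. Also $K=\kappa e^{-khx_H/2}\equiv\kappa$. So $E,F,\kappa$ satisfy
the relations of $\uu$ modulo $h\B_0$.

The commutators of $x_E,x_F,x_H$ with $E,F,\kappa$ lie in $h\B_0$. The non-zero
ones are $[x_H,E]=2hE/k$ and $[x_E,F]=h[H+1-k]E^{(k-1)}$, together with their
analogues with $E$ and $F$ exchanged. Next, $[x_H,x_E]=2hx_E$ and
$[x_H,x_F]=-2hx_F$.

On a residue class of $H/2$, exactly one factor of $\prod_{r=0}^{k-1}\{H-r\}$
vanishes at $h=0$, and it equals $-2\sinh(h^2(H-r)/2)$. At $h=0$ the other factors
have product $\{k-1\}!$. Thus $h\qbin Hk\equiv x_H$ modulo $h\B_0$, and
\eqref{eq:EF} gives $[x_E,x_F]\equiv hx_H$ modulo $h^2\B_0$. These relations
reorder any product of monomials, one power of $h$ at a time. This proves (i).

(ii) Write $s=s_0+ks_1$ with $0\le s_0<k$. Up to scalar factors $1+O(h^2)$,
\[
E^{(s)}=E^{(s_0)}\frac{(E^{(k)})^{s_1}}{s_1!},\qquad
\{s\}!=\{s_0\}!\,s_1!\,(-k^2h^2)^{s_1},\qquad
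v^{\binom s2}=v^{\binom{s_0}2},
\]
and $F^{(s)}$ factors in the same way. Therefore $R^{\pm1}\in\B^{\otimes2}$ and
\begin{equation}\label{eq:Rfactor}
R^{\pm1}\equiv R_\uu^{\pm1}
\exp\big(\mp k^2(\tfrac14x_H\otimes x_H+x_E\otimes x_F)\big)
\pmod{h\B^{\otimes2}}.
\end{equation}
The exponentials are central modulo $h$. The signed number of crossings at which
strand $i$ passes over strand $j$ is $W_{ij}$. Multiplying over all crossings
gives the formula.
\end{proof}

\subsection{The formal leading term}

Let $v_0\in V_n$ be a highest weight vector. On $F^{(i)}v_0$, the operators
$E,F,x_E,x_F$ have matrix coefficients
\[
[n-i],\qquad[i+1],\qquad h\qbin{n-i+k-1}{k},\qquad h\qbin{i+k}{k}.
\]
In each of these, and in the eigenvalues of $x_H$, $\kappa$ and $K$, the
coefficient of $h^j$ is a quasi-polynomial in $(i,n)$ of degree at most
$\lceil j/2\rceil$. A diagonal entry of a monomial is a product of such
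coefficients. This stays true near the ends of the range $0\le i<n$, because a
path that leaves the range picks up a factor $[0]$ on its return. Summing over
$i$, we obtain for $a\in\B$
\begin{equation}\label{eq:trace}
[n]\tr_n(a)=\sum_{j\ge0}h^jP_j(n),\qquad\deg P_j\le j+1,
\end{equation}
with quasi-polynomials $P_j$. For a fixed monomial we even have
$\deg P_j\le j/2+O(1)$.

Treating $N$ as a formal variable, define
\[
\mathcal I(a)=\sum_{j\ge0}h^j\,\langle P_j\rangle\big|_{y=Nh^2}
\ \in\ h^{-2}\,\C((N^{-1/2}))[[h]].
\]
The map $\mathcal I$ is $\C[[h]]$-linear. Each coefficient of $h^mN^{s/2}$
involves only finitely many monomials of $a$, so $\mathcal I$ can be computed
monomial by monomial. For $a\in\B_0$, each coefficient of $h^m$ is a Laurent
polynomial in $N^{1/2}$, and we may substitute any $N>0$.

Suppose that $a\in\B_0$ is a polynomial in $E^{(s)},F^{(s)},H,\kappa,K^{\pm1}$
whose coefficients are convergent series in $h$. Then
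\begin{equation}\label{eq:actual}
\sum_n[n]\tr_n(a)\,e^{-Nh^2(n^2-1)/4}\sim\mathcal I(a)\qquad(h\to+0).
\end{equation}
Indeed, the Taylor remainder of order $2m$ in \eqref{eq:trace} is
$O(h^{2m}n^{m+C}e^{Ch^2n})$, with $C$ depending only on $a$. It contributes
$O(h^{m-C-1})$ to the sum.

Let $\mathbb E_N$ be the expectation for the probability density proportional to
$e^{-N(x,x)}$ on the Euclidean $3$-space $x_H\in\R$, $x_F=\overline{x_E}$. Put
$c_N=\Sigma_{O_0}k^{-1}\sqrt{\pi/N}$. The next proposition is the heart of the
proof.

\begin{prop}\label{prop:leading}
The series $\mathcal I(a)$ has no term $h^{-2}$. If $a\equiv b\,p(x)$ modulo $h$,
with $b\in\uu$ and $p\in\C[x]$, then its coefficient of $h^{-1}$ is
\[
c_N\,\rho_N(b)\,\mathbb E_N(p).
\]
Here $\rho_N(b)$ is a Laurent polynomial in $N^{1/2}$ which equals
$\lambda(b\theta_\uu^N)/\lambda(\theta_\uu^N)$ for $N\in k\Z_{>0}$.
\end{prop}

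\begin{proof}
It suffices to treat $a\in\B_0$. The coefficients are then Laurent polynomials in
$N^{1/2}$, so it suffices to prove the assertions for each fixed $N\in k\Z_{>0}$.
For such $N$, the Gaussian factor in \eqref{eq:actual} is the action of $\theta^N$.

For even $m$ we have $\tr_n(H^m)=(2q\,\partial_q)^m[n]$. At $h=0$ this is
$n^m[n]$ plus a quasi-polynomial of smaller degree. Its coefficient of $h^{2j}$
has degree at most $m+j$. The mean of $[n]^2$ at $q=\zeta$ is $2\Sigma_{O_0}/k$.
Therefore
\begin{equation}\label{eq:moments}
\mathcal I(x_H^m)=\frac{\Sigma_{O_0}}{kh}\int_0^\infty(s/k)^me^{-Ns^2/4}\,ds+O(1)
=h^{-1}c_N\,\mathbb E_N(x_H^m)+O(1).
\end{equation}
Let $h^{-\nu}$ be the lowest power of $h$ that occurs in $\mathcal I(\B_0)$. By
\eqref{eq:moments}, $\nu$ is $1$ or $2$. The coefficient of $h^{-\nu}$ is a
non-zero linear form $\varphi$ on $\B_0/h\B_0=\uu\otimes\C[x]$.

\emph{Dependence on $b$.}
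Let $P$ be a tensor product of modules $V_m$. Let $a$ be a monomial with
$a\equiv b\,p(x)$. For small $h>0$ the module $P$ is semisimple. Apply Lemma
\ref{lem:slide} to the action of $a\theta^N$ on $V_j$, and sum over $j$. We obtain
\begin{equation}\label{eq:slide}
\sum_n[n]\,(\id_P\otimes\tr_n)\,\Delta(a\theta^N)
=\sum_j[j]\tr_j(a\theta^N)\,\id_P.
\end{equation}
The rearrangement is allowed for fixed $h$. Indeed, $|n-j|$ is bounded, and the
isotypic projections of $P\otimes V_n$ are polynomials of bounded degree in the
Casimir element with coefficients $e^{O(n)}$. So the terms have size at most
$e^{O(n)-Nh^2n^2/4}$.

Write $\Delta(a\theta^N)=Y\cdot(1\otimes\theta^N)$, where
\[
Y=\Delta(a)\,(R_{21}R)^N(\theta^N\otimes1)\in\End(P)\otimes\B_0.
\]
Only finitely many terms of $R$ survive on $P$, so \eqref{eq:actual} applies to
the entries of $Y$. Thus \eqref{eq:slide} gives
$(\id\otimes\mathcal I)(Y)=\mathcal I(a)\id_P$.

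The elements $x_E,x_F,x_H$ act on $P$ by multiples of $h$. In
$\End(P)\otimes\B_0$ we have $\Delta(x)\equiv1\otimes x$, since the other terms of
the coproduct keep their factor $h$. Together with \eqref{eq:Rfactor}, this gives
\[
Y\equiv\Delta(b\theta_\uu^N)\,\big(1\otimes\theta_\uu^{-N}p(x)\big)\pmod h.
\]
Hence the linear form $b'\mapsto\varphi(b'\theta_\uu^{-N}p)$ on $\uu$ satisfies
\eqref{eq:integral} after both sides are applied to $P/hP$.

The $\uu$-module $V_k$ is projective, and each simple $\uu$-module is a
composition factor of some $V_m$ with $m$ odd. Its projective cover is then a
summand of $V_k\otimes V_k\otimes V_m$. So the modules $P/hP$ together form a
faithful $\uu$-module, and \eqref{eq:integral} holds in $\uu$. By the uniqueness of
$\lambda$ and by \eqref{eq:lens},
\begin{equation}\label{eq:factor}
\varphi(b\,p)=\frac{\lambda(b\theta_\uu^N)}{\lambda(\theta_\uu^N)}\,\varphi(p).
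\end{equation}

\emph{Dependence on $p$.}
Since $Kx_E=q^kx_EK$, we have
\[
\mathcal I\big(h^{-1}[x_E,a]\big)=h^{-1}(q^k-1)\,\mathcal I(ax_E)=O(h^{1-\nu}),
\]
and similarly for $x_F$. By Lemma \ref{lem:B} (i), the restriction of $\varphi$ to
$\C[x]$ is $\mathfrak{sl}_2$-invariant. On homogeneous polynomials of odd degree
there is no non-zero invariant linear form. In even degree $m$, the invariant
forms are the multiples of $\mathbb E_N$, and $\mathbb E_N(x_H^m)\ne0$.

If $\nu=2$, then \eqref{eq:moments} gives $\varphi(x_H^m)=0$ for all even $m$. So
$\varphi$ vanishes on $\C[x]$, and $\varphi=0$ by \eqref{eq:factor}. This is a
contradiction. Hence $\nu=1$, and \eqref{eq:moments} gives
$\varphi(p)=c_N\mathbb E_N(p)$.
\end{proof}

Expand $G_L(n;\zeta e^{-t})=\sum_{j\ge0}c_j(n)t^j$. By Lemma \ref{lem:B} (ii) and
\eqref{eq:trace}, each $c_j$ is a quasi-polynomial. The formal expansion of $\Phi$
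is
\begin{equation}\label{eq:formal}
\sum_{j\ge0}h^{2j}\langle c_j\rangle\big|_{y=Nh^2}
=\mathcal I^{\otimes\ell}(J_T)=\sum_m\alpha_m(N)h^m,\qquad
\alpha_m(N)\in\C((N^{-1/2})).
\end{equation}

\begin{cor}\label{cor:formal}
We have $\alpha_m=0$ for $m<-\ell$, and $\alpha_{-\ell}(N)$ is the expansion at
$N=\infty$ of the right-hand side of \eqref{eq:limit}.
\end{cor}

\begin{proof}
The vanishing follows from Proposition \ref{prop:leading}. That proposition,
Lemma \ref{lem:B} (ii) and Gaussian integration over $\R^{3\ell}$ give
\[
\alpha_{-\ell}(N)=c_N^\ell\;\rho_N^{\otimes\ell}(J_T^\uu)\;\det(1+W/N)^{-3/2}.
\]
For large $N\in k\Z$, apply Theorem \ref{thm:CKS} to $L$ with all framings
increased by $N$. With \eqref{eq:lens}, this gives
\[
\rho_N^{\otimes\ell}(J_T^\uu)=\frac{\det(W+N)\,\Sigma_L}{(N\Sigma_{O_0})^\ell}.
\]
Both sides are Laurent polynomials in $N^{1/2}$, so the equality holds
identically. Substituting it gives the claim.
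\end{proof}

\subsection{From the formal expansion to the limit}

\begin{lem}\label{lem:largeN}
There is $N_0$ such that, for $\re N>N_0$, all the series $\alpha_m(N)$ converge
and $\Phi(N,h)\sim\sum_m\alpha_m(N)h^m$ as $h\to+0$, locally uniformly in $N$.
\end{lem}

\begin{proof}
Apply Cauchy's estimate to \eqref{eq:crude} on the circle $|t|=(j+1)/|n|^2$. There
is an integer $d_0\ge1$ such that, with $d=d(j)=2j+d_0$,
\begin{equation}\label{eq:cj}
|c_j(n)|\le C^{j+1}|n|^d/j!.
\end{equation}
Fix a residue class $r+2k\Z_{\ge0}^\ell$ of colours. On it, $c_j$ is a polynomial
of degree at most $d$. Let $c_{j,m}$ be its homogeneous part of degree $d-m$.

Lagrange interpolation on the grid $r+2k\{0,\dots,d\}^\ell$ bounds $c_j$ by
$C^{j+1}d^d/j!$ on the complex polydisc of radius $d$. By Cauchy's estimate again,
the absolute values of the coefficients of $c_{j,m}$ have sum at most
$C^{j+1}d^m/j!$. It follows that, for $0\le m'\le d$,
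\begin{equation}\label{eq:rem}
\Big|c_j(n)-\sum_{m<m'}c_{j,m}(n)\Big|\le C^{j+1}d^{m'}|n|^{d-m'}/j!.
\end{equation}
For $|n|\ge d$ we get this by adding the bounds for $m\ge m'$. For $|n|\le d$ we
add \eqref{eq:cj} and the bounds for $m<m'$. If $m'>d$, the left-hand side is zero.

Put $g_m=\sum_jc_{j,m}$. Its Taylor series is majorised by $C_me^{C_*|z|^2}$ on
$\C^\ell$, where $C_*$ does not depend on $m$. Multiplying \eqref{eq:rem} by
$h^{2j}$ and summing over $j$ gives
\[
\Big|G_L(n;\zeta e^{-h^2})-\sum_{m<m'}h^{m-d_0}g_m(hn)\Big|
\le C_{m'}\,h^{m'-d_0}e^{C_*h^2|n|^2}.
\]
Take $N_0=4C_*$. For $\re N>N_0$, this error contributes $O(h^{m'-d_0-\ell})$ to
$\Phi$. To the remaining terms apply Section \ref{subsec:EM}, with
$g(z)=g_m(z)e^{-N|z|^2/4}$. This gives an asymptotic expansion to every order. By
the majorant, its coefficients can be computed term by term from the Taylor series
of the $g_m$. The result is \eqref{eq:formal}.
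\end{proof}

\begin{lem}\label{lem:cont}
Let $\Omega\subset\C$ be a domain. For $0<h\le1$, let $\Psi(\cdot,h)$ be
holomorphic on $\Omega$, with $|\Psi|\le Ch^{-C}$. Suppose that $\Psi$ has a
uniform asymptotic expansion in the powers $h^0,h^1,h^2,\dots$ on some closed disc
in $\Omega$. Then $\Psi(\cdot,h)$ converges locally uniformly on $\Omega$ as
$h\to+0$.
\end{lem}

\begin{proof}
Let $\sigma$ be the operator that replaces $h$ by $h/2$. The function
$\prod_{m=0}^{m'-1}(\sigma-2^{-m})\Psi$ is $O(h^{m'})$ on the disc and $O(h^{-C})$
on $\Omega$. Fix a compact subset of $\Omega$. By the two-constants theorem, this
function is $O(h^{\delta m'-C})$ on the compact set, where $\delta>0$ does not
depend on $m'$. For large $m'$ it is therefore $O(h^{1/2})$ there.

Suppose that $m\ge1$, that $(\sigma-2^{-m})g=O(h^{1/2})$, and that $g$ is bounded
for $\frac12\le h\le1$. Then iteration gives $g=O(h^{1/2})$. Removing the factors
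one at a time, we find $(\sigma-1)\Psi=O(h^{1/2})$. Hence $\Psi$ is bounded on the
compact set, uniformly in $h$. Since $\Psi$ converges on the disc, Vitali's theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Choose $N_1<N$ such that $Q_D(x)+N_1|x|^2$ is still positive definite, and let
$\Omega$ be the half-plane of numbers with real part greater than $N_1$. By
\eqref{eq:sharp}, the function $\Psi=h^\ell\Phi$ is holomorphic on $\Omega$ and
bounded by $Ch^{-C}$.

By Corollary \ref{cor:formal} and Lemma \ref{lem:largeN}, the hypothesis of Lemma
\ref{lem:cont} holds on a disc far to the right, and \eqref{eq:limit} holds on that
disc. The right-hand side of \eqref{eq:limit} is holomorphic on $\Omega$ by
\eqref{eq:WQ}. So \eqref{eq:limit} holds on all of $\Omega$.
\end{proof}

\section{Positive definite plumbed manifolds}\label{sec:plumbed}

In this section, we prove Theorem \ref{thm:plumbed}. From now on $v$ denotes a
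vertex.

\subsection{Topological invariance and a closed formula}

\begin{lem}\label{lem:blow}
Let $L'$ be obtained from $L$ by blowing down an unknot with framing $+1$. If $S_L$
converges absolutely, then so does $S_{L'}$, and $Z_{L'}=Z_L$.
\end{lem}

\begin{proof}
Fix the colours of the other components. The strands passing through the unknot
carry a direct sum of modules $V_m$ with $m$ odd. An encircling loop of colour $n$
acts on $V_m$ by $[nm]/[m]$. By \eqref{eq:gauss}, the sum over $n$ acts as
$S_{O_1}(q)$ times a negative full twist. Hence $S_L=S_{O_1}S_{L'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plumbed} \textup{(i)} and \textup{(ii)}]
(i) By Neumann \cite{Neumann}, the oriented boundary of a negative definite
plumbing tree determines the tree up to blowing up and blowing down vertices of
weight $-1$ and degree at most $2$. These moves preserve definiteness. Reverse the
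orientation and apply Lemma \ref{lem:blow}.

(ii) The link $L$ is an iterated connected sum of Hopf links, so
\[
G_L(n;q)=\{1\}^{-|V|-1}\prod_vq^{w_v(n_v^2-1)/4}\{n_v\}^{2-\deg v}
\prod_{\text{edges }vv'}\{n_vn_{v'}\}.
\]
This is even in each $n_v$. So we may sum over all odd integers and divide by
$2^{|V|}$. Expand the last product. Since $\Gamma$ is a tree, sign changes of the
$n_v$ identify the $2^{|V|-1}$ resulting sums. With $\mu=n/2$, we obtain
\[
S_L(q)=\frac{q^{-\sum_vw_v/4}}{2\{1\}^{|V|+1}}
\sum_{\mu\in(\Z+1/2)^V}q^{{}^t\!\mu W\mu}\prod_vF_v(q^{\mu_v}).
\]
Now divide by the $|V|$-th power of $S_{O_1}=-q^{-3/4}\vartheta(q)/\{1\}$.
\end{proof}

Formula \eqref{eq:plumbed} is related to the GPPV series as follows. Let $F_l$ be
the coefficient of $\prod_vy_v^{l_v}$ in $\prod_vF_v(y_v)$, where each factor is
replaced by the mean of its expansions at $0$ and at $\infty$. Expanding
$F_v(q^{\mu_v})$ according to the sign of $\mu_v$, we can write the sum in
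\eqref{eq:plumbed} as
\[
\sum_{\mu,\,l}F_l\,q^{-{}^t\!lW^{-1}l/4}\;q^{{}^t\!\xi W\xi}
\prod_{v\in I}\big(1+\operatorname{sgn}(\mu_vl_v)\big),\qquad
\xi=\mu+\tfrac12W^{-1}l.
\]
The terms $F_l\,q^{-{}^t\!lW^{-1}l/4}$ are those of the GPPV series of $-M(L)$ with
$q$ replaced by $q^{-1}$. Thus \eqref{eq:plumbed} multiplies the divergent series
by theta series, and the sign factors keep a convergent part of the product.

\subsection{Modular transformations}

Put $\e(z)=e^{2\pi iz}$, $q=\e(\tau)$ and $y=\im\tau$. For $u\in\C^V$ and
$z\in(\C\smallsetminus(\Z+\tau\Z))^I$, define the Appell function
\[
A(z,u;\tau)=\sum_{m\in\Z^V}
\frac{\e(\tau\,{}^t\!mWm+{}^t\!mu)}{\prod_{v\in I}(1-\e(z_v+m_v\tau))}.
\]
For $v\in I$, partial fractions write $F_v(Y)$ as a rational combination of the
functions $(Y\partial_Y)^i(1\mp Y)^{-1}$. The other $F_v$ are Laurent polynomials.
Substitute $\mu_v=m_v+\frac12$. The sum in \eqref{eq:plumbed} becomes a finite sum
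of constant multiples of powers of $q^{1/4}$ times $z$-derivatives of $A$, evaluated
at $z_v\in\{\frac\tau2,\frac{\tau+1}2\}$ and $u\in\tau\Z^V$.

It remains to complete $A$. Appell functions of lattices and their completions are
studied in \cite{CM}. We give a short direct argument, which follows the treatment
of Fourier coefficients of meromorphic Jacobi forms in \cite{Zwegers,DMZ}.

Regard $\C^I$ as a subspace of $\C^V$. Let $B$ be the $I\times I$ block of
$(2W)^{-1}$, and define $w_0\in\C^I$ by $Bw_0=((2W)^{-1}u)_I-z$. Let $s\in\R^I$ be
random, with density proportional to $e^{-2\pi y\,{}^t\!sBs}$. For $j\in\Z^I$, let
$\pi_j$ be the probability that $s+\im w_0/y\in j+[0,1)^I$. Put
\[
\widehat A(z,u;\tau)=\sum_{j\in\Z^I}\pi_jA_j,\qquad
A_j=\e(-{}^t\!jz)\,A(z,u-j\tau;\tau).
\]
Since $(Y^{-j}-1)/(1-Y)$ is a Laurent polynomial for $j\in\Z$, each $A_j-A$ is a
finite combination of Appell functions with fewer denominators. So
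$\widehat A-A=\sum_j\pi_j(A_j-A)$ has the shape of a mock modular completion of
higher depth. The next proposition finishes the proof of Theorem
\ref{thm:plumbed} (iii).

\begin{prop}
The series $\widehat A$ converges absolutely. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in a congruence
subgroup depending only on $W$, there is a root of unity $\epsilon(\gamma)$ such
that
\begin{multline*}
\widehat A\Big(\frac z{c\tau+d},\frac u{c\tau+d};\gamma\tau\Big)\\
=\epsilon(\gamma)\,(c\tau+d)^{(|V|+|I|)/2}\,
\e\Big(\frac{c\,({}^t\!u(2W)^{-1}u-{}^t\!w_0Bw_0)}{2(c\tau+d)}\Big)
\widehat A(z,u;\tau).
\end{multline*}
\end{prop}

\begin{proof}
Kronecker's function $\mathcal K(z,w)=\sum_{m\in\Z}\e(mw)/(1-\e(z+m\tau))$,
defined for $0<\im w<y$, extends meromorphically in $w$ with simple poles on
$\Z+\tau\Z$. It satisfies $\mathcal K(z,w+\tau)=\e(-z)\mathcal K(z,w)$. Under
$\gamma$ it acquires the factor $(c\tau+d)\,\e(czw/(c\tau+d))$; see
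\cite[Section 3]{Zagier}.

Let $\Theta(u)=\sum_{m\in\Z^V}\e(\tau\,{}^t\!mWm+{}^t\!mu)$ and $e_0=\det(2W)$. For
$w\in\C^I$, put
\[
\psi(w)=\Theta(u-w-w_0)\prod_{v\in I}\mathcal K\big(z_v,(w+w_0)_v\big),\qquad
\Theta'(w)=\sum_{\nu\in e_0\Z^I}\e\big(\tfrac\tau2\,{}^t\!\nu B\nu+{}^t\!\nu Bw\big).
\]
Both functions are $\Z^I$-periodic. By the choice of $w_0$, both acquire the factor
$\e(-\frac\tau2\,{}^t\!\nu B\nu-{}^t\!\nu Bw)$ under $w\mapsto w+\nu\tau$, for
$\nu\in e_0\Z^I$. Hence the integral
\[
y^{|I|/2}\int_{\C^I/(\Z^I+e_0\tau\Z^I)}\psi(w)\,\overline{\Theta'(w)}\,
e^{-2\pi\,{}^t(\im w)B(\im w)/y}\prod_{v\in I}\frac{d\re w_v\;d\im w_v}{y}
\]
is well defined. It converges absolutely, because a simple pole in one complex
variable is integrable.

On a suitable congruence subgroup, $\Theta$ and $\Theta'$ are Jacobi forms of
weights $|V|/2$ and $|I|/2$, and the period lattice is preserved. The function
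$\psi$ then has weight $|V|/2+|I|$. Its exponential factor is
\[
\e\Big(\frac{c\,({}^t\!wBw+{}^t\!u(2W)^{-1}u-{}^t\!w_0Bw_0)}{2(c\tau+d)}\Big),
\]
whose dependence on $w$ is the same as for $\Theta'$. So the integral obeys the
stated transformation law.

Unfolding the sum in $\overline{\Theta'}$ turns the integral into the absolutely
convergent integral
\[
y^{|I|/2}\int_{\R^I}e^{-2\pi y\,{}^t\!sBs}\int_{[0,1]^I}\psi(\xi+s\tau)\,d\xi\,ds.
\]
By the Fourier series of $\mathcal K$, the inner integral equals $A_j$ when
$s+\im w_0/y\in j+(0,1)^I$. So the integral is $\det(2B)^{-1/2}\widehat A$.
\end{proof}

\end{document}
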